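\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{{\rm Pol}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ann}{{\rm Ann}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newenvironment{proof}{\noindent{\it Proof.} }{\hskip5pt\rule{4pt}{4pt}\par\medskip}

\begin{document}

\title{Vector bundles on the quantum even spheres $\Sigma^{2n}_q$:\\
rank, charge and cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
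\maketitle

\begin{abstract}
\noindent
We study the finitely generated projective modules over the polynomial
algebra of the quantum even spheres $\Sigma^{2n}_q$ of Bonechi, Ciccoli and
Tarlini, for all $n\geq1$ and $0<q<1$. Rank and charge identify the algebraic
$K_0$ group with $\Z^2$. In each rank $r\geq2$ there is exactly one module of
each charge, while in rank one each charge is carried by uncountably many
modules. In particular every charge is realized by a $2\times2$ idempotent,
whatever the dimension. The known generator has size $2^n$, and the classical
sphere has no charged bundle of rank less than $n$.
\end{abstract}

\medskip
\noindent
{\bf Math.Subj.Classification}: 16D40, 16E20, 19A13, 58B32, 58B34

\section{Introduction}

Bonechi, Ciccoli and Tarlini \cite{BCT} extended the standard two-sphere of
Podle\'s \cite{Pod} to a family $\Sigma^{2n}_q$ of quantum spheres of every
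even dimension. They proved that the $C^*$-algebra $C(\Sigma^{2n}_q)$ is, for
all $n$, the algebra of compact operators with a unit adjoined. Its $K_0$
group is therefore $\Z^2$, the two coordinates being the {\it rank} and the
{\it charge}. They also constructed a $2^n\times2^n$ projector $G_{2n}$ with
polynomial entries, of rank $2^{n-1}$ and charge $-1$, and concluded that it
is non trivial in $K_0(\Pol(\Sigma^{2n}_q))$.

Since the completion forgets $n$, it is the polynomial algebra that carries
the geometry of these spaces. The projector $G_{2n}$ shows that
$K_0(\Pol(\Sigma^{2n}_q))\to\Z^2$ is onto, and leaves three questions. Is
this map injective? What is the smallest rank of a charged bundle? Do rank and
charge determine a bundle? On the classical sphere $\mathbb{S}^{2n}$ a complex
bundle of rank less than $n$ has no Chern classes and hence no charge, so one
might expect the answers to depend on $n$.

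For $n=1$ the quantum Hopf fibration provides line bundles of every charge
\cite{Haj}. For other quantum spaces, polynomial representatives of the
generators of $C^*$-algebraic $K$-theory were given in \cite{HL,DL}, and Sheu
\cite{Sheu} classified the projective modules over the $C^*$-algebras of the
odd quantum spheres. These results do not classify modules over the polynomial
algebras, and we know of no earlier answer to the three questions for $n\geq2$.

In this paper we answer them for all $n$. We prove that rank and charge give an
isomorphism $K_0(\Pol(\Sigma^{2n}_q))\simeq\Z^2$, that there is no nonzero
projective module of rank zero, and that for every $c\in\Z$ the number of
isomorphism classes of projective modules of rank $r$ and charge $c$ is
$$
\mbox{exactly one if } r\geq2\,,\qquad\qquad \mbox{uncountable if } r=1\,.
$$
Thus the rank $2^{n-1}$ of \cite{BCT} can be lowered to $1$, and the size
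$2^n$ of the idempotent to $2$. Both values are optimal, and so is the range
$r\geq2$ in which the two invariants are complete. For $n\geq2$ the charged
modules of rank one have no classical counterpart; they recall the $U(1)$
instantons of Nekrasov and Schwarz \cite{NS}.

The model for this behaviour is the theorem of Stafford \cite{St1} that
projective modules of rank at least two over a Weyl algebra are free; see
\cite{Bel} for a survey. Bavula \cite{Bav} extended Stafford's method to tensor
products of certain simple algebras of Krull dimension one, and Artamonov
\cite{Art} proved the analogous statement for quantum polynomials whose
parameters are in general position. None of these results applies here. The
algebra $\Pol(\Sigma^{2n}_q)$ is not simple, its parameters are all powers of
$q$, and from $n=4$ on it has localized quotients with a centre of dimension
greater than one.

We take from \cite{St1} the plan of eliminating one variable at a time, while
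keeping fixed an element already obtained. What has to be added is a way of
doing this over all points of the centre at once, and without undoing the work
done on smaller quotients. For this we choose algebraically independent
coefficients and differentiate with respect to them. The argument is a
relative of Amitsur's lemma on locally dependent operators \cite{Ami}.

In Section 2 we cut the algebra into finitely many strata, each contained in a
quantum torus. In Section 3 we compute $K_0$. In Section 4 we construct
unimodular elements on a single stratum. In Section 5 we glue the strata and
obtain the classification.

\section{The algebra and its strata}

Throughout, $n\geq1$ and $0<q<1$. Projective modules are finitely generated
right modules unless otherwise stated. Let $R$ be the complex algebra generated
by $t$ and $a_i,b_i$ $(1\leq i\leq n)$ with relations
\begin{gather*}
a_it=q^2ta_i\,,\qquad tb_i=q^2b_it\,,\qquad a_ib_j=q^3b_ja_i\quad(i\neq j)\,,\\
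a_ia_j=q^{-1}a_ja_i\,,\qquad b_ib_j=q\,b_jb_i\quad(i<j)\,,\\
a_ib_i=q^2b_ia_i+(1-q^2)Z_{i-1}\,,\qquad\mbox{where }\
Z_i=t^2+q^2\sum_{\ell\leq i}b_\ell a_\ell\,.
\end{gather*}
With $b_i=a_i^*$ this is the algebra $\Pol(\mathbb{R}^{2n+1}_q)$ of \cite{BCT},
and
$$
A=\Pol(\Sigma^{2n}_q)=R/(Z_n-t)\,.
$$
The relations give
\begin{equation}\label{ab}
q^2b_ia_i=Z_i-Z_{i-1}\,,\qquad a_ib_i=Z_i-q^2Z_{i-1}\,,
\end{equation}
\begin{equation}\label{aZ}
a_jZ_i=q^{e}Z_ia_j\,,\qquad Z_ib_j=q^{e}b_jZ_i\,,\qquad
e=\begin{cases}2&j\leq i\,,\\4&j>i\,.\end{cases}
\end{equation}
So $t$ and the $Z_i$ are normal elements that commute with each other. In $A$
we have $Z_0=t^2$ and $Z_n=t$.

Let $\Lambda$ be a lattice with an integer valued alternating form $\omega$.
The {\it quantum torus} $T=T(\Lambda)$ has a basis $X^\lambda$,
$\lambda\in\Lambda$, with $X^\lambda X^\mu\in q^{\Z}X^{\lambda+\mu}$ and
$X^\lambda X^\mu=q^{\omega(\lambda,\mu)}X^\mu X^\lambda$. The nonzero multiples
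of the $X^\lambda$ are called monomials. We use the following standard facts
\cite{MR,GW}. The algebra $T$ is a Noetherian domain, and its projective
modules are stably free. If $\Lambda_0$ is the radical of $\omega$, the centre
is $T_0=T(\Lambda_0)$, and every ideal of $T$ is generated by its intersection
with $T_0$. For a maximal ideal $\fm$ of $T_0$ the quotient $T/\fm T$ is a
simple quantum torus. Since $\fm T$ is generated by central elements,
$T\setminus\fm T$ is a left and right Ore set \cite[\S4.2]{MR}.

Suppose that $\Lambda=\Lambda_1\oplus\Z\alpha_1\oplus\cdots\oplus\Z\alpha_k$
with $k\geq1$, and that $\theta_1,\ldots,\theta_k\in\Lambda_1$ satisfy
$$
\omega(\theta_i,\Lambda_1)=0\,,\qquad
\omega(\theta_i,\alpha_j)\neq0\ \Longleftrightarrow\ i=j\,.
$$
Put $\tau_i=X^{\theta_i}$ and $\xi_i=X^{\alpha_i}$, and let $\eta_i$ be either
$\xi_i^{-1}$ or $(1-\tau_i)\xi_i^{-1}$. The subalgebra $S\subset T$ generated
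by $T(\Lambda_1)$ and the $\xi_i,\eta_i$ will be called {\it elementary}. It is
an iterated generalized Weyl algebra over $T(\Lambda_1)$, hence Noetherian, and
$T$ is its Ore localization at the powers of $\xi=\xi_1\cdots\xi_k$. Every
noncommutative quantum torus is elementary: take $k=1$,
$\theta_1\notin\Lambda_0$, $\Lambda_1=\theta_1^\perp$ and $\eta_1=\xi_1^{-1}$.

We now describe the strata of $A$. Let $J\subset\{0,\ldots,n\}$ contain both or
neither of $0$ and $n$. An index $i\in\{1,\ldots,n\}$ is {\it open} if $i-1$
and $i$ both belong to $J$, and {\it closed} if neither does. A {\it type} $s$
consists of such a set $J$ and, for each closed $i$, of the selection of at
most one of $a_i,b_i$. Let $A_s$ be the quotient of $A$ by the $Z_j$ with
$j\notin J$ and by the unselected generators of closed index. Let $z_s\in A$ be
the product of the $Z_j$ with $j\in J$ and of the selected generators. It is
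normal in $A_s$, and we put $S_s=A_s[z_s^{-1}]$.

\begin{proposition}\label{strata}
\begin{itemize}
\item[$i)$] Every simple $A$-module is a module over some $S_s$.
\item[$ii)$] The types can be ordered so that $z_s$ vanishes in $A_{s'}$
whenever $s'$ precedes $s$.
\item[$iii)$] Each $S_s$ is an elementary subalgebra of a quantum torus $T_s$,
or else $S_s=T_s$ is $\C$ or $\C[u^{\pm1}]$. In $T_s$ the element $z_s$ is a
monomial, and $t$ is zero or a nonconstant monomial.
\end{itemize}
\end{proposition}

\begin{proof}
A normal element acts on a simple module either as zero or bijectively. This
determines $J$. If $i$ is closed, then modulo $Z_{i-1}$ and $Z_i$ the elements
$a_i,b_i$ are normal and have product zero. This determines the selection and
proves $i)$. For $ii)$, order the types first by $|J|$ and then by the number
of selected generators.

Let $T_s$ be the quantum torus on the following generators: $t$ if $n\in J$,
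the $Z_j$ with $j\in J\setminus\{0,n\}$, the $a_i$ with $i$ not closed, and the
selected generators. They commute up to the powers of $q$ prescribed above. For
$i$ not closed put $b_i=q^{-2}(Z_i-Z_{i-1})a_i^{-1}$. By (\ref{aZ}) these
elements satisfy (\ref{ab}) and the commutation rules of $R$, so we get a
homomorphism $S_s\to T_s$.

If $i$ is neither open nor closed, $a_i$ is invertible in $S_s$ by (\ref{ab}).
Hence $S_s$ is spanned by the products of a Laurent monomial in the generators
of $T_s$, other than the $a_i$ of open index, with a power of $a_i$ or of $b_i$
for each open $i$. These products are linearly independent in $T_s$, so the
homomorphism is injective.

For $i$ open put $\tau_i=Z_{i-1}Z_i^{-1}$, $\xi_i=a_i$ and
$\eta_i=q^2Z_i^{-1}b_i=(1-\tau_i)\xi_i^{-1}$. By (\ref{aZ}), $\tau_i$ commutes
with all the generators of $T_s$ except $a_i$. So $S_s$ is elementary if there
is an open index. Otherwise $S_s=T_s$, and this torus is commutative only when
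$J$ is empty and at most one generator is selected.
\end{proof}

The same comparison of spanning sets gives three further embeddings. The
algebra $A$ embeds in the torus with $J=\{0,\ldots,n\}$. For $n\geq2$, $A/tA$
embeds in the torus with $J=\{1,\ldots,n-1\}$. Finally $R$ embeds in the torus
generated by $t,Z_1,\ldots,Z_n,a_1,\ldots,a_n$. In particular these algebras
are domains.

\section{The algebraic $K_0$ group}

We denote by $G_0$ the Grothendieck group of finitely generated modules. We
need the following results, for a Noetherian ring $E$
(\cite[\S\S5,6]{Qui}, \cite[Chapters 7 and 12]{MR}).
\begin{itemize}
\item For $w\in E$ normal,
$G_0(E/wE)\to G_0(E)\to G_0(E[w^{-1}])\to0$ is exact.
\item For an automorphism $\sigma$, the map $G_0(E)\to G_0(E[u;\sigma])$ is an
isomorphism.
\item If $E$ has finite global dimension $d$, then $K_0(E)=G_0(E)$. If moreover
$E'$ is a positively filtered ring with degree zero part $E$ and associated
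graded ring $E[u_1;\sigma_1]\cdots[u_m;\sigma_m]$, then $E'$ is Noetherian of
global dimension at most $d+m$, and $K_0(E)\simeq K_0(E')$.
\end{itemize}

The ordered monomials in $t,b_i,a_i$ are a basis of $R$, because
$t,b_1a_1,\ldots,b_na_n$ are algebraically independent in its torus. Give $t$
degree $1$ and $a_i,b_i$ degree $i+1$. The last result then shows that $R$ is
Noetherian of global dimension at most $2n+1$, with $K_0(R)=\Z[R]$.

\begin{lemma}\label{regular}
The algebra $A$ has finite global dimension, and $G_0(A[t^{-1}])$ is generated
by the class of the free module.
\end{lemma}

\begin{proof}
Grade $R'=R[(tZ_n)^{-1}]$ by giving degree one to $t,a_i,b_i$. The element
$u=Z_nt^{-1}$ is a central unit of degree one, and $R'/(u-1)=A[t^{-1}]$. Hence
$R'\simeq A[t^{-1}][u^{\pm1}]$. As a localization of $R$, the ring $R'$ has
finite global dimension and $K_0(R')=\Z[R']$. The same is then true of
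$A[t^{-1}]$.

Let $V$ be a left $A$-module with $tV=0$. We use the weak lifting argument of
\cite{ADS}. Make $\tilde V=V\oplus V$ into an $R$-module by
$$
t(v,v')=(0,v)\,,\quad a_i(v,v')=(a_iv,q^2a_iv')\,,\quad
b_i(v,v')=(b_iv,q^{-2}b_iv')\,.
$$
Here $Z_n$ acts as zero, so the normal element $f=Z_n-t$ acts as $-t$. The
submodule $V'=0\oplus V$ is the twist of $V$ by an automorphism of $A$.

Let $F\to V$ be a surjection from a free $R$-module, with kernel $N$, and lift
it to $F\to\tilde V$. The lift induces a map $N/fN\to V'$, whose restriction to
$fF/fN$ is bijective. So $V'$ is a direct summand of $N/fN$. Since $f$ acts
injectively on $N$, the projective dimension of $N/fN$ over $A$ is at most that
of $N$ over $R$. Hence $V$ has projective dimension at most $2n$.

For any left $A$-module $M$, the kernel and cokernel of $M\to M[t^{-1}]$ are
directed unions of finite extensions of modules killed by $t$. They have flat
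dimension at most $2n$. The flat dimension of $M[t^{-1}]$ is at most the global
dimension of $A[t^{-1}]$. So $A$ has finite weak dimension, which is its global
dimension because $A$ is Noetherian.
\end{proof}

Let $\epsilon$ be the character of $A$ that kills the generators, and let
$\sigma_n$ be the infinite dimensional irreducible representation of
\cite{BCT}. The {\it rank} and the {\it charge} of an idempotent matrix $e$ are
$\epsilon(\Tr\,e)$ and ${\rm tr}(\sigma_n-\epsilon)(\Tr\,e)$. They are the index
pairings with two Fredholm modules, hence integers \cite[Chapter IV]{Con}, and
they identify $K_0(C(\Sigma^{2n}_q))$ with $\Z^2$. By \cite[Section 4]{BCT} the
projector $G_{2n}$ has rank $2^{n-1}$, charge $-1$ and
\begin{equation}\label{trace}
\Tr\,G_{2n}=2^{n-1}-(1-q^2)^nt\,.
\end{equation}

\begin{proposition}\label{K0}
Rank and charge define an isomorphism $K_0(A)\to\Z^2$. The classes $[1]$ and
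$[G_{2n}]$ are a basis, and $K_0(A)\to K_0(C(\Sigma^{2n}_q))$ is an isomorphism.
\end{proposition}

\begin{proof}
Put $C_n=A/tA$. We show by induction that $G_0(C_n)$ is generated by $[C_n]$
and one other class. For $C_1=\C[a_1,b_1]/(a_1b_1)$ this follows from the exact
sequence of the element $a_1$.

Let $n\geq2$. The element $a_1$ is normal in the domain $C_n$. The ring
$C_n[a_1^{-1}]$ is generated by $a_1^{\pm1}$ and the $a_j,b_j$ with $j\geq2$,
and in it
$$
a_jb_j=q^4b_ja_j-q^2(1-q^2)\sum_{\ell>j}b_\ell a_\ell\,.
$$
The ordered monomials in these generators are a basis, since
$b_2a_2,\ldots,b_na_n$ are algebraically independent. Give $a_1$ degree $0$ and
$a_j,b_j$ degree $n+1-j$. The associated graded ring is an iterated skew
polynomial ring over $\C[a_1^{\pm1}]$, so $G_0(C_n[a_1^{-1}])$ is generated by
the free module. On the other hand $C_n/a_1C_n\simeq C_{n-1}[b_1;\sigma]$. By
induction its $G_0$ is generated by the free module and one other class. The
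first of these dies in $G_0(C_n)$, because $a_1C_n\simeq C_n$. This completes
the induction.

In the same way $[C_n]$ dies in $G_0(A)$. By Lemma \ref{regular} and the exact
sequence of $t$, the group $K_0(A)=G_0(A)$ has two generators. It maps onto
$\Z^2$, since $[1]\mapsto(1,0)$ and $[G_{2n}]\mapsto(2^{n-1},-1)$. Such a
surjection is an isomorphism.
\end{proof}

\begin{corollary}\label{rank}
If $P$ is a projective $A$-module of rank $r$, then $P\otimes_AT_s$ is stably
free of rank $r$ for every type $s$. In particular $r=0$ implies $P=0$.
\end{corollary}

\begin{proof}
The module is stably free, and the constant term is a trace on $T_s$. So the
rank of $eA^m\otimes_AT_s$ is the constant term of the image of $\Tr\,e$. By
(\ref{trace}) and Proposition \ref{strata} this agrees with $\epsilon(\Tr\,e)$
on the basis $[1],[G_{2n}]$. The last assertion follows because $A$ embeds in
one of the $T_s$.
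\end{proof}

\section{Unimodular elements on a stratum}

For an element $p$ of a projective right module $P$ over a ring $U$, let
$$
O_U(p)=\{f(p)\ |\ f\in P^*=\Hom_U(P,U)\}\,.
$$
This is a left ideal, and $p$ is {\it unimodular} when it is all of $U$.

In this section $S\subset T$ is elementary, or $S=T$ is $\C$ or
$\C[u^{\pm1}]$, and $z$ is a monomial invertible in $S$. We fix the following
data.
\begin{itemize}
\item[$(*)$] $P$ is a projective $S$-module such that $P\otimes_ST$ has rank at
least $2$. We have $P=pS+L$ for an element $p$ and a submodule $L$. Moreover
$L_0\subset L$ is a linear subspace such that, for each $e\in L$, $ez^N\in L_0$
for all large $N$.
\end{itemize}
Our aim is to find a unimodular element in $p+L_0$. Condition $(*)$ is
unaffected if $p$ is replaced by an element of $p+L_0$.

Until Proposition \ref{stratum} we assume $S$ elementary. The letter $U$ stands
for $S$ or $T$, and we put $P_U=P\otimes_SU$, $L_U=LU$ and
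$d={\rm rank}\,\Lambda_0$. An element of $T$ is {\it full} if it lies in no
$\fm T$. If $\Lambda'\cap\Lambda_0=0$, every nonzero element of $T(\Lambda')$
is full. If no $\fm T$ contains all of $g_1,\ldots,g_l$, then
\begin{equation}\label{full}
\sum_j\tau_1^{Nj}g_j\quad\mbox{is full for large }N\,,
\end{equation}
because the supports of the summands are disjoint modulo $\Lambda_0$. The
{\it width} of a Laurent polynomial is the difference between its largest and
smallest exponent.

\begin{lemma}\label{weyl}
Let $\tau_1,\ldots,\tau_j$ be commuting monomials with independent exponents.
Let $\xi_j$ be a monomial that commutes with $\tau_1,\ldots,\tau_{j-1}$ but not
with $\tau_j$, and let $\eta_j$ be $\xi_j^{-1}$ or $(1-\tau_j)\xi_j^{-1}$. Let
$B$ be generated by $\tau_1^{\pm1},\ldots,\tau_j^{\pm1},\xi_j,\eta_j$, and let
$\cC$ be the set of nonzero Laurent polynomials in $\tau_1,\ldots,\tau_{j-1}$.
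Then $\bar B=\cC^{-1}B$ is simple and not Artinian. For a nonzero Laurent
polynomial $g$ in $\tau_1,\ldots,\tau_j$, the length of $\bar B/\bar Bg$ is at
most twice the width of $g$ in $\tau_j$.
\end{lemma}

\begin{proof}
Let $D=\C(\tau_1,\ldots,\tau_{j-1})[\tau_j^{\pm1}]$. Then $\bar B$ is a free
right $D$-module on the powers of $\xi_j$ and $\eta_j$. If $g$ is irreducible
in $D$, then $\bar B/\bar Bg$ is a direct sum, indexed by $\Z$, of pairwise non
isomorphic simple $D$-modules. The elements $\xi_j,\eta_j$ map neighbouring
summands onto each other, except at one place at most. So the length is at most
two, and no composition factor is killed by a nonzero element of $D$. Factoring
$g$ gives the general bound.

A nonzero ideal of $\bar B$ is stable under conjugation by $\tau_j$, hence
graded, and so contains some nonzero $g\in D$. The quotient by this ideal is a
quotient of $\bar B/\bar Bg$ killed by $g$, hence zero. Finally $\bar B$ is a
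domain but not a division ring.
\end{proof}

\begin{lemma}\label{kernel}
Suppose that $g=h(p)$ is full, where $h\in P_U^*$. Let $E=L_U\cap\ker h$, and
let $\fa$ be the two-sided ideal $\sum_{e\in E}O_U(e)$. Then $O_U(p)+\fa=U$.
\end{lemma}

\begin{proof}
Otherwise there are a simple left $U$-module $V$ and a nonzero $v\in V$ killed
by $O_U(p)+\fa$. Put $\fp=\Ann\,V$, so that $\fa\subset\fp$. Since $V$ has
countable dimension, $T_0$ acts by scalars, and $\fp$ contains a maximal ideal
$\fm$ of $T_0$.

We claim that $\fp=U\cap\fm T$. This is clear for $U=T$. By Lemma \ref{weyl},
applied for $j=k,\ldots,1$, a proper ideal of $S$ contains no nonzero Laurent
polynomial in $\tau_1,\ldots,\tau_k$. Hence it contains no power of $\xi$. So
for $U=S$ the prime $\fp$ is the contraction of a prime of $T$
\cite[Theorem 10.20]{GW}, which must be $\fm T$. Clearing powers of $\xi$, we
also see that $U\setminus\fp$ is a right Ore set in $U$.

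Let $\fr=\{r\in U\ |\ pr\in L_U\}$, so that $P_U/L_U\simeq U/\fr$. If
$\fr\subset\fp$, the map $P_U\to U/\fr\to U/\fp$ lifts to some $f\in P_U^*$ with
$f(p)\in1+\fp$. This contradicts $f(p)v=0$. So there is $c\in\fr\setminus\fp$.

Over the division ring of fractions of $U/\fp$, the module $P_U$ has dimension
at least two, and $p$ is nonzero since $g\notin\fp$. Choose $\ell\in L_U$
independent of $p$ over this division ring. By the Ore condition
$h(\ell)r=gcr'$ for some $r\notin\fp$ and some $r'$. Then $e=\ell r-pcr'$
belongs to $E$ but not to $P_U\fp$. This contradicts $\fa\subset\fp$.
\end{proof}

For an algebra $B$ with a fixed finite set of generators, $B_N$ denotes the
span of the words of length at most $N$.

\begin{lemma}\label{growth}
Let $V$ be a left $B$-module and $\Delta$ a division algebra of endomorphisms
of $V$. Assume that $V$ has no nonzero $B$-stable $\Delta$-subspace of finite
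dimension. Let $\Omega$ be a $B$-bimodule, finitely generated on the right,
such that $\Omega=B\delta B_{N_0}$ for some $\delta\in\Omega$. Put
$N=N_0+m\dim B_{N_0}$. If $\psi:\Omega\to V$ is left $B$-linear and
$\dim_\Delta\Delta\psi(\delta B_N)\leq m$, then $\psi=0$.
\end{lemma}

\begin{proof}
The algebra $B$ acts on $\Hom_B(\Omega,V)$ by $(u\psi)(w)=\psi(wu)$, and this
action commutes with $\Delta$. A homomorphism is determined by its values on
$\delta B_{N_0}$. So, with $M=m\dim B_{N_0}$, the space $\Delta B_M\psi$ has
dimension at most $M$.

If $\psi\neq0$, the chain $\Delta B_0\psi\subset\cdots\subset\Delta B_M\psi$
cannot be strictly increasing, and therefore $\Delta B\psi$ has finite
dimension. Write $\Omega=\sum_lw_lB$, a finite sum. Then
$\Delta\psi(\Omega)=\sum_l(\Delta B\psi)(w_l)$ is a nonzero $B$-stable subspace
of $V$ of finite dimension, a contradiction.
\end{proof}

We now describe the elimination steps. Each starts from a subalgebra
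$B\subset U$ and a full element $g\in B$. It comes with one or more pairs
$(\fn,\cC)$, where $\fn$ is central in $B$ and $\cC$ is an Ore set. To each
pair we attach the ring $\bar B=\cC^{-1}(B/\fn B)$. Let $\Theta$ be the
intersection of $\Lambda$ with the rational span of $\theta_1,\ldots,\theta_k$.
It is isotropic, and $\Theta\cap\Lambda_0=0$.

\begin{itemize}
\item[(A)] $U=T$ and $B=T(\Lambda')$, where $\Lambda'\supset\Theta$,
$\Lambda'\cap\Lambda_0\neq0$, and $\Lambda'+\Lambda_0$ has finite index in
$\Lambda$. Choose a surjection $\chi:\Lambda'\to\Z$ that vanishes on $\Theta$,
does not vanish on $\Lambda'\cap\Lambda_0$, and separates those exponents of
$g$ that are distinct modulo $\Theta$. This only requires avoiding finitely
many proper subspaces. Put $\Lambda''=\ker\chi$. Then $\Lambda''+\Lambda_0$
again has finite index, so the centres of $B$ and $T(\Lambda'')$ are
$T(\Lambda'\cap\Lambda_0)$ and $T(\Lambda''\cap\Lambda_0)$. We let $\fn$ run
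over the maximal ideals of the latter, and put
$\cC=T(\Lambda'')\setminus\fn T(\Lambda'')$.

\item[(B)] $U=T$ and $B=T(\Lambda''\oplus\Z\alpha)$, where some
$\theta\in\Lambda''$ satisfies $\omega(\theta,\Lambda'')=0$ and
$\omega(\theta,\alpha)\neq0$. We put $\fn=0$ and
$\cC=T(\Lambda'')\setminus\{0\}$.

\item[(C)] $B$, $g$ and $\cC$ are as in Lemma \ref{weyl}, and $\fn=0$. Either
$U=S$ and $\tau_i,\xi_j,\eta_j$ are those in the definition of $S$, or $U=T$
and $\eta_j=\xi_j^{-1}$.
\end{itemize}

In all cases $B$ is finitely generated and Noetherian. The ring $U$ is a sum of
modules $Bw=wB$, where $wb=\sigma(b)w$ and $\sigma$ is conjugation by a
monomial. In case (C) with $U=S$, one takes for $w$ the products of a monomial
of $T(\Lambda_1)$ with powers of the $\xi_i$ or $\eta_i$, $i\neq j$. The image
of $Bw$ in $U/Ug$ is a quotient of $B/B\sigma(g)$. Each $\cC$ is stable under
conjugation by monomials, and is therefore an Ore set in $U$ as well.

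\begin{lemma}\label{length}
Consider one of these steps, and let $F_1,F_2\subset U$ be finite sets. For a
monomial $\zeta$ invertible in $U$, let $W$ be the image of $BF_1+BF_2B\zeta$
in $U/Ug$.
\begin{itemize}
\item[$i)$] The length of $\bar B\otimes_BW$ is bounded independently of
$\zeta$ and $\fn$.
\item[$ii)$] A simple quotient $V$ of $\bar B\otimes_BW$ has no nonzero
$B$-stable subspace of finite dimension over $\Delta=\End_{\bar B}V$.
\item[$iii)$] A quotient $M$ of $W$ with $\bar B\otimes_BM=0$ is
$\cC$-torsion.
\end{itemize}
\end{lemma}

\begin{proof}
A subspace as in $ii)$ is stable under $\cC^{-1}$, so it equals $V$. Then
$\bar B/\Ann\,V$ is Artinian by the density theorem. It suffices to exclude
this.

In cases (B) and (C), $W$ is contained in a sum of a bounded number of
quotients of modules $B/B\sigma(g)$, and $\bar B\otimes_B-$ is exact. Thus
$iii)$ is trivial, and Lemma \ref{weyl} settles case (C). In case (B),
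$\bar B$ is a skew Laurent polynomial ring in $X^\alpha$ over a division ring.
The length of $\bar B/\bar B\sigma(g)$ is at most the width of $g$. The ideals
of $\bar B$ are graded, being stable under conjugation by $X^\theta$. So
$\bar B$ is simple and not Artinian.

In case (A), choose $\alpha$ with $\chi(\alpha)=1$. Then $\bar B$ is a skew
Laurent polynomial ring in $X^\alpha$ over the division ring $K$ of fractions
of $T(\Lambda'')/\fn T(\Lambda'')$. By the choice of $\chi$, the two extreme
coefficients of $g$ in $X^\alpha$ are monomials times nonzero elements of
$T(\Theta)$. Let $D$ be the localization of $T(\Lambda'')$ at
$T(\Theta)\setminus\{0\}$, a set contained in every $\cC$. After this
localization, each $B/B\sigma(g)$ is generated over $D$ by as many elements as
the width of $g$.

Since $D$ is Noetherian, the localized image of $BF_1$ is finitely generated
over $D$; it does not involve $\zeta$. Next, conjugation by the monomials of
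$B$ acts diagonally on $T$. Hence $BF_2B$ is the sum of the modules $B\delta$,
where $\delta$ runs over the finitely many eigencomponents of the elements of
$F_2$. Each $\delta\zeta$ commutes with $B$ in the same way as a monomial, so
the image of $B\delta\zeta$ is a quotient of some $B/B\sigma(g)$. Therefore the
localization of $W$ is generated over $D$ by a number of elements independent
of $\zeta$. This bounds $\dim_K\bar B\otimes_BW$ and proves $i)$. It also gives
$iii)$, by Nakayama's lemma over the local ring $\cC^{-1}T(\Lambda'')$.

Suppose finally that $\bar B/\Ann\,V$ is Artinian. Then $\Ann\,V\neq0$, so it
meets the centre of the quantum torus $B/\fn B$. This centre is a Laurent
polynomial ring in one variable, so $V$ is killed by a maximal ideal $\fm'$ of
the centre of $B$. The ring $\bar B/\fm'\bar B$ is a localization of the domain
$B/\fm'B$ and has finite dimension over $K$, so it is a division ring. Thus
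$B\setminus\fm'B$ acts bijectively on $V$. But this set is an Ore set in $T$
and contains the full element $g$. So $T/Tg$, and with it $W$, is torsion with
respect to it. This forces $V=0$, a contradiction.
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{step}
Consider one of these steps, and suppose that $g\in O_U(p)$. Then there is
$x\in L_0$ such that $O_U(p+x)$ meets $\cC$ for every pair $(\fn,\cC)$ of the
step.
\end{lemma}

\begin{proof}
Write $g=h(p)$, and let $E$ and $\fa$ be as in Lemma \ref{kernel}. Choose
finitely many generators $f_j$ of $P_U^*$, and finitely many $e_i\in E$ such
that $\fa=\sum_{i,j}Uf_j(e_i)$. Each bimodule $\Omega_{ij}=Bf_j(e_i)B$ lies in
a finite sum of modules $Bw=wB$, so it is finitely generated on both sides. Fix
$N_0$ with $\Omega_{ij}=Bf_j(e_i)B_{N_0}$ for all $i,j$.

Let $m$ be the bound of Lemma \ref{length} for $F_1=\{f_j(p)\}$ and
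$F_2=\{f_j(e_i)\}$. Put $N=N_0+(m+d)\dim B_{N_0}$, and let $u_\nu$ be a basis
of $B_N$ made of words. By $(*)$ there is a monomial $\zeta$, invertible in
$U$, such that all the $e_iu_\nu\zeta$ belong to $L_0$. It is a power of $z$,
preceded by a power of $\xi$ when $U=T$. Let $W$ be the corresponding module of
Lemma \ref{length}.

Let $k_0\subset\C$ be a countable field containing $q$ and the coefficients of
$g$, of $\zeta$, of the $f_j(p)$ and $f_j(e_i)$, and of the generators of $B$
and $S$. Choose $c_{i\nu}\in\C$ algebraically independent over $k_0$, and put
$$
x=\sum_{i,\nu}c_{i\nu}\,e_iu_\nu\zeta\ \in L_0\,.
$$
Since $h(x)=0$, we still have $g\in O_U(p+x)$. Let $W'\subset W$ be the
$B$-submodule generated by the classes of the $f_j(p+x)$. We claim that
\begin{equation}\label{claim}
\bar B\otimes_B(W/W')=0\qquad\mbox{for every pair }(\fn,\cC)\,.
\end{equation}

If not, there are a simple $\bar B$-module $V$ and a nonzero $B$-linear map
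$\varphi:W\to V$ with $\varphi(W')=0$. Put $\Delta=\End_{\bar B}V$. For any
family $c'=(c'_{i\nu})$ of complex numbers there is a derivation $\partial$ of
$\C$ over $k_0$ with $\partial c_{i\nu}=c'_{i\nu}$, and we can choose it to
depend linearly on $c'$. Acting on coefficients, $\partial$ becomes a
derivation of the ring $T$. It preserves $U$, $B$ and $Ug$, and induces an
additive map of $W$ into itself.

The ideal $\fn$ is generated by at most $d$ elements $X^\lambda-\gamma$ with
$\gamma\in\C$. For $c'$ in a subspace of codimension at most $d$, the
derivation $\partial$ kills all these numbers $\gamma$, and hence preserves
$\fn W$. Take such a $c'$. The restriction of $\varphi\circ\partial$ to $W'$ is
$B$-linear, because $\varphi(\partial(b)w')=0$ for $b\in B$ and $w'\in W'$. It
vanishes on $W'\cap\fn W$. So it defines an element of $\Hom_{\bar B}(W'',V)$,
where $W''$ is the $\bar B$-submodule of $\bar B\otimes_BW$ generated by the
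image of $W'$. This space has dimension at most $m$ over $\Delta$, and
$$
(\varphi\circ\partial)\bigl(f_j(p+x)\bigr)
=\sum_{i,\nu}c'_{i\nu}\,\varphi\bigl(f_j(e_i)u_\nu\zeta\bigr)\,.
$$
For fixed $j$, the right hand side therefore stays in a $\Delta$-space of
dimension at most $m$ as $c'$ runs over our subspace. Consequently the vectors
$\varphi(f_j(e_i)u_\nu\zeta)$ span a space of dimension at most $m+d$.

By Lemma \ref{length}\,$ii)$ we can apply Lemma \ref{growth}, with $m+d$ in
place of $m$, to the map $w\mapsto\varphi(w\zeta)$ on $\Omega_{ij}$. We get
$\varphi(\Omega_{ij}\zeta)=0$ for all $i,j$. In particular $\varphi(f_j(x))=0$,
and then $\varphi(f_j(p))=0$. So $\varphi=0$, and (\ref{claim}) is proved.

The image $M$ of $W$ in $U/O_U(p+x)$ is a quotient of $W/W'$. By Lemma
\ref{length}\,$iii)$ it is $\cC$-torsion. It generates $U/O_U(p+x)$ over $U$,
since the $f_j(p)$ and the $f_j(e_i)\zeta$ generate the left ideal
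$O_U(p)+\fa\zeta=O_U(p)+\fa=U$. As $\cC$ is an Ore set in $U$, the class of $1$
is $\cC$-torsion.
\end{proof}

\begin{proposition}\label{stratum}
Under the assumptions $(*)$, the set $p+L_0$ contains a unimodular element of
$P$.
\end{proposition}

\begin{proof}
Let $Y$ be the variety of maximal ideals of $T_0$, of dimension $d$. We say
that an element of $P_T$ vanishes at $\fm\in Y$ if it lies in $P_T\fm$. We
first find an element of $p+L_0$ that vanishes nowhere.

Let $e_i$ be generators of $L$, and take $N$ large. Let $H\subset L_0$ be
spanned by the $e_i\tau_1^lz^N$, $0\leq l\leq d$, if $S$ is elementary, and by
the $e_iz^N$ if $S$ is commutative. For each $\fm$, the set of $x\in H$ such
that $p+x$ vanishes at $\fm$ is empty or has codimension greater than $d$.
Indeed, in the elementary case either all the $e_i$ vanish at $\fm$, and then
$p$ does not, or for some $i$ the $d+1$ elements $e_i\tau_1^lz^N$ are
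independent modulo $\fm$. In the commutative case $d\leq1$, and $P/P\fm$ is a
vector space of dimension at least two spanned by $p$ and $H$; if $H$ does not
span it, no $p+x$ vanishes at $\fm$.

So the closed set of pairs $(x,\fm)\in H\times Y$ such that $p+x$ vanishes at
$\fm$ has dimension less than $\dim H$, and it does not project onto $H$. This
gives the element we wanted, and finishes the proof when $S$ is commutative.

Let $S$ be elementary. Each time we find a suitable $x\in L_0$ we rename $p+x$
as $p$. By the above and (\ref{full}), $O_T(p)$ contains a full element of
$T(\Lambda')$, with $\Lambda'=\Lambda$. If $\Lambda'\cap\Lambda_0\neq0$, we
apply Lemma \ref{step} to a step (A). Afterwards the left ideal
$O_T(p)\cap T(\Lambda'')$ is contained in no $\fm T$, because
$\fm T\cap T(\Lambda'')$ is one of the ideals $\fn T(\Lambda'')$. By
(\ref{full}) it contains a full element, and we replace $\Lambda'$ by
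$\Lambda''$. After $d$ steps we have $\Lambda'\cap\Lambda_0=0$. From now on all
the nonzero elements that we produce are full.

The form $\omega$ is now nondegenerate on $\Lambda'$. Complete
$\theta_1,\ldots,\theta_k$ to a maximal independent isotropic family
$\theta_1,\ldots,\theta_l$ in $\Lambda'$. Choose
$\alpha'_1,\ldots,\alpha'_l\in\Lambda'$ such that
$\omega(\theta_i,\alpha'_j)\neq0$ exactly when $i=j$. These $2l$ vectors span a
sublattice $\Lambda^\natural$ of finite index in $\Lambda'$. The domain
$T(\Lambda')$ is a finite module over $T(\Lambda^\natural)$, so each of its
nonzero left ideals contains a nonzero element of $T(\Lambda^\natural)$.

Steps (B), with $(\theta,\alpha)=(\theta_j,\alpha'_j)$ for $j=l,\ldots,1$,
remove the $\alpha'_j$. They leave in $O_T(p)$ a nonzero Laurent polynomial in
the $\tau_i=X^{\theta_i}$, $i\leq l$. Steps (C) in $T$, with
$\xi_j=X^{\alpha'_j}$ for $j=l,\ldots,k+1$, leave a nonzero Laurent polynomial
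$g$ in $\tau_1,\ldots,\tau_k$. For large $N$ we have $\xi^Ng\in O_S(p)$.
Multiplying on the left by $\eta_1^N\cdots\eta_k^N$, we find in $O_S(p)$ a
nonzero Laurent polynomial in $\tau_1,\ldots,\tau_k$. Finally, steps (C) in $S$
for $j=k,\ldots,1$ leave a nonzero constant in $O_S(p)$.
\end{proof}

\section{Classification by rank and charge}

We return to $A=\Pol(\Sigma^{2n}_q)$ and put the strata together.

\begin{proposition}\label{global}
Let $P$ be a projective $A$-module of rank at least $2$, and suppose that
$P=pA+L$ for a submodule $L$. Then $p+L$ contains a unimodular element.
\end{proposition}

\begin{proof}
Go through the types in the order of Proposition \ref{strata}. For the type
$s$, let $L_0$ be the image of $Lz_s$ in $P\otimes_AS_s$. By Corollary
\ref{rank}, $(*)$ holds for this module, for the images of $p$ and $L$ and for
$L_0$. By Proposition \ref{stratum} we can add to $p$ an element of $Lz_s$ so
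that it becomes unimodular over $S_s$. This does not change the image of $p$
for the earlier types, in which $z_s$ vanishes.

In the end $p$ is unimodular over every $S_s$. If $O_A(p)\neq A$, then $O_A(p)$
kills a nonzero vector of a simple $A$-module. This is a module over some
$S_s$, which contradicts $S_sO_A(p)=S_s$.
\end{proof}

\begin{corollary}\label{cancel}
Let $P$ be a projective $A$-module of rank at least $2$.
\begin{itemize}
\item[$i)$] $P$ has a direct summand isomorphic to $A$.
\item[$ii)$] If $P\oplus A\simeq P'\oplus A$, then $P\simeq P'$.
\item[$iii)$] If $(p,c)\in P\oplus A$ is unimodular, then $p-xc$ is unimodular
for some $x\in P$.
\end{itemize}
\end{corollary}

\begin{proof}
For $i)$ apply Proposition \ref{global} with $p=0$ and $L=P$. For the rest, let
$u=(p,c)$ be unimodular and put $P'=(P\oplus A)/uA$; every $P'$ in $ii)$ has
this form. The module $P'$ is generated by the class of $(0,1)$ and the image
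of $P$. So there is $x\in P$ such that $(x,1)$ is unimodular in $P'$. Then
$P\oplus A=uA\oplus(x,1)A\oplus P''$, and
$$
P'\simeq A\oplus P''\simeq(P\oplus A)/(x,1)A\simeq P\,.
$$
The last isomorphism is induced by $(y,r)\mapsto y-xr$, and it sends the
unimodular class of $u$ to $p-xc$.
\end{proof}

To see what happens in rank one we use a quotient $\bar A$ of $A$, with two
elements satisfying $wv=\rho vw$. For $n=1$ we take $\bar A=A$ and
$(v,w,\rho)=(t,a_1,q^2)$. For $n\geq2$ we take the quantum plane
$\bar A=A/(t,b_1,\ldots,b_n,a_3,\ldots,a_n)$ and $(v,w,\rho)=(a_1,a_2,q)$. The
modules below are of the kind used by Stafford \cite{St2} to produce stably
free right ideals that are not free.

\begin{lemma}\label{ideals}
Let $I$ be a projective $\bar A$-module of rank one. There are uncountably many
pairwise non isomorphic modules $I'$ with $I'\oplus\bar A\simeq I\oplus\bar A$.
\end{lemma}

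\begin{proof}
The elements of $\bar A$ have the form $\sum_jr_j(v)w^j$, with polynomials
$r_j$ and $j\in\Z$. The localization $\cO$ of $\bar A$ at
$\C[v]\setminus\{0\}$ is a skew Laurent polynomial or skew polynomial ring over
$\C(v)$. It is a principal ideal domain whose units have the form $r(v)w^j$. So
we may assume that $I$ is a right ideal containing a nonzero polynomial $g(v)$.

Let $I'$ be any right ideal containing a nonzero polynomial in $v$. The $r$
such that $r(v)w^j\in I'$ for some $j$ form an ideal $(\mu)$ of $\C[v]$. The
top coefficients of the elements of $I'$, together with $0$, form an ideal
$(\nu)\supset(\mu)$. An isomorphism between two such right ideals is left
multiplication by a unit of $\cO$. It changes $\mu/\nu$ only by a scalar and a
substitution $v\mapsto\rho^jv$. Hence the zeros of $\mu/\nu$, taken modulo
$\rho^{\Z}$, form a finite set that depends only on the isomorphism class of
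$I'$.

Let $\lambda\neq0$ satisfy $g(\lambda)g(\rho\lambda)\neq0$. Let $e$ be the
class of $1$ in $V=\bar A/(v-\lambda)\bar A$. The vectors $ew^j$, $j\geq0$, are
nonzero eigenvectors of $v$ with eigenvalues $\rho^j\lambda$. The map $I\to V$,
$r\mapsto(e+ew)r$, is onto, since it sends $g(v)(v-\rho\lambda)$ to a nonzero
multiple of $e$. By Schanuel's lemma its kernel $I_\lambda$ satisfies
$I_\lambda\oplus\bar A\simeq I\oplus\bar A$.

The right ideal $I_\lambda$ contains $g(v)(v-\lambda)(v-\rho\lambda)$. If
$r(v)w^j\in I_\lambda$, where we may take $j\geq0$, then $r(\lambda)=0$. So
$\mu(\lambda)=0$. On the other hand $I_\lambda$ contains
$$
\bigl((v-\rho\lambda)w+(v-\lambda)\bigr)\,g(v)\,g(\rho^{-1}v)\,,
$$
whose top coefficient is $(v-\rho\lambda)g(\rho v)g(v)$. So
$\nu(\lambda)\neq0$. The finite set attached to $I_\lambda$ thus contains the
class of $\lambda$, and the $I_\lambda$ fall into uncountably many isomorphism
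classes.
\end{proof}

We can now state the classification.

\begin{proposition}\label{main}
Let $n\geq1$ and $0<q<1$. Rank and charge identify
$K_0(\Pol(\Sigma^{2n}_q))$ with $\Z^2$, and every nonzero finitely generated
projective $\Pol(\Sigma^{2n}_q)$-module has positive rank. For every
$c\in\Z$:
\begin{itemize}
\item[$i)$] for each $r\geq2$ there is exactly one projective module of rank
$r$ and charge $c$, up to isomorphism;
\item[$ii)$] there are uncountably many pairwise non isomorphic projective
modules of rank $1$ and charge $c$.
\end{itemize}
\end{proposition}

\begin{proof}
The first assertions are Proposition \ref{K0} and Corollary \ref{rank}. Write
the class $(1,c)$ as $[P]-[A^m]$, so that $P$ has rank $m+1$. Applying
Corollary \ref{cancel}\,$i)$ $m$ times, we get $P\simeq L\oplus A^m$ with $L$
of rank $1$ and charge $c$. Then $L\oplus A^{r-1}$ has rank $r$ and charge $c$.
Two modules with the same rank and charge are stably isomorphic by Proposition
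\ref{K0}. If the rank is at least $2$, they are isomorphic by Corollary
\ref{cancel}\,$ii)$. This proves $i)$.

The module $I=L\otimes_A\bar A$ has rank one, by Corollary \ref{rank}. Let $I'$
be as in Lemma \ref{ideals}. It is the quotient of $I\oplus\bar A$ by a
unimodular element $\bar p$. Lift $\bar p$ to $p\in L\oplus A$, and lift a
functional with value $1$ on $\bar p$ to $f\in(L\oplus A)^*$. Then
$c_0=1-f(p)$ vanishes in $\bar A$, and $(p,c_0)$ is unimodular. By Corollary
\ref{cancel}\,$iii)$ some $p'=p-xc_0$ is unimodular, and it still lifts
$\bar p$. The module $L'=(L\oplus A)/p'A$ is projective of rank $1$ and charge
$c$, and $L'\otimes_A\bar A\simeq I'$. So $ii)$ follows from Lemma
\ref{ideals}.
\end{proof}

\begin{corollary}
For every $n\geq1$ and $c\in\Z$ there is an idempotent in
$M_2(\Pol(\Sigma^{2n}_q))$ of rank $1$ and charge $c$. For $c=\pm1$ its class
and $[1]$ form a basis of both $K_0(\Pol(\Sigma^{2n}_q))$ and
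$K_0(C(\Sigma^{2n}_q))$.
\end{corollary}

\begin{proof}
Let $L$ and $L'$ have rank one and charges $c$ and $-c$. Then $L\oplus L'$ has
rank $2$ and charge $0$, so it is isomorphic to $A^2$.
\end{proof}

The size $2$ is the smallest possible, since the domain $A$ has no idempotents
other than $0$ and $1$.

\begin{remark}{\rm
Our idempotents are obtained by an existence argument. Unlike $G_{2n}$, they
are not given by a formula and are not claimed to be selfadjoint. We have not
determined the least rank of a charged {\it selfadjoint} projector with
polynomial entries, nor have we parametrized the uncountable families of
Proposition \ref{main}\,$ii)$.}
\end{remark}

\end{document}
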